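\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title[Rigidity of Wasserstein spaces without a metric]{Rigidity of Wasserstein spaces without a metric:\\ the case of spacetimes and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bare possibility of transport, with no information about its cost, already forces rigidity. Every isomorphism of the stochastic order on the compactly supported probability measures of a globally hyperbolic ordered space is a push-forward. The only exception is the line, where it may be composed with a distortion of the distribution function. Consequently, the Lorentz--Wasserstein space of every globally hyperbolic spacetime is isometrically rigid, and the causal relation between measures determines the conformal geometry in dimension at least three. A companion theorem for graphs, with paths as the only exception, contains the rigidity theorem of Kiss and Titkos.
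\end{abstract}
\maketitle

\section{Introduction}

A Wasserstein space $\Wp(X)$ is called \emph{isometrically rigid} if all of its isometries are push-forwards by isometries of $X$. Kloeckner discovered that $\mathcal W_2(\mathbb R^n)$ is not rigid \cite{Kloeckner}, and Geh\'er, Titkos and Virosztek found a mass-splitting isometry of $\mathcal W_1([0,1])$ \cite{GTV}. On the positive side, rigidity was proved in negative curvature by Bertrand and Kloeckner \cite{BK}, and over countable graphs by Kiss and Titkos \cite{KT}, who pointed out the lack of a general criterion. Recently Lenze settled the quadratic case over Riemannian manifolds \cite{Lenze1} and then, building on joint work with Alattar and Che \cite{ACL}, all geodesic spaces for $1<p<\infty$ \cite{Lenze2}. Rigidity is also generic among compact spaces \cite{BSTV}.

All of these results assume that the value of the transport cost is preserved. In this paper we ask how much of that information is needed. Let $X$ be partially ordered, and allow mass to travel only upwards. Write $\mu\le\nu$ if $\mu$ can be transported to $\nu$ at all. This is the \emph{stochastic order} \cite{Strassen,KKO}. On $\mathbb R^n$ with the coordinatewise order it is multivariate stochastic dominance. On a spacetime it is the causal relation between measures of Eckstein and Miller \cite{EM}. It underlies the Lorentz--Wasserstein distance, and thus the synthetic theory of timelike Ricci curvature \cite{McCann,CM}. For points, the theorems of Alexandrov and Zeeman \cite{Alexandrov,Zeeman} and of Hawking, King, McCarthy and Malament \cite{HKM,Malament} say that the causal order determines the conformal geometry. We know of no earlier counterpart for measures, and of no earlier rigidity theorem for Lorentz--Wasserstein spaces.

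\medskip
Our main result is \textbf{Theorem \ref{t:main}}: over a globally hyperbolic ordered space other than the line, every isomorphism of the stochastic order is a push-forward. Neither continuity nor affinity of the map is assumed, and the space need not be smooth or carry a distance. \textbf{Theorem \ref{t:graph}} is the corresponding statement for graphs. In \textbf{Corollary \ref{c:lorentz}} we deduce that all Lorentz--Wasserstein spaces over globally hyperbolic spacetimes are rigid, even if one keeps only the absolutely continuous measures. In particular, Kloeckner's non-trivial isometries have no analogue over Minkowski space. The metric theorems of \cite{Lenze1,Lenze2} are neither used nor implied.
\medskip

Let us comment on why rigidity is not automatic here. On the real line, $\mu\le\nu$ means $F_\mu\ge F_\nu$ for the distribution functions. So every increasing homeomorphism $h$ of $[0,1]$ gives an order automorphism $F\mapsto h\circ F$ which fixes all Dirac measures. These are the probability distortions of decision theory \cite{Yaari,CLW}. Thus the order does not know the weights of a measure in any direct way. Nor is it clear that it knows the Dirac measures: for measures on $[0,1]$, the map $F\mapsto 1-F^{-1}(1-\cdot\,)$ is an order automorphism which splits them. Our proof has four steps.
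\begin{itemize}
\item[\underline{Step 1.}] Count the points of the support using only the order. The idea is that two motions issuing from one atom compete for its mass, while motions issuing from different places can be carried out independently.
\item[\underline{Step 2.}] Show that when one atom slides and the others rest, the same happens in the image.
\item[\underline{Step 3.}] Slide atoms into each other. Unless the space is a line, this produces Cauchy's functional equation, which determines the weights.
\item[\underline{Step 4.}] Pass to general measures by monotone approximation.
\end{itemize}
The progression from Dirac measures through finitely supported ones to all measures is the scheme described in \cite{KT}, and the neighbouring relation used for graphs is taken from there. Recognizing measures with few atoms is also the strategy of \cite{Kloeckner,ACL,Lenze2}. The order-theoretic count in Step 1 and the sliding argument appear to be new.

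\section{Technical preliminaries}

For a subset $K$ of a partially ordered set, $\up K$ and $\dn K$ are the sets of points above, respectively below, some point of $K$. We put $[a,b]=\up a\cap\dn b$, and we call $U$ an \emph{upper set} if $\up U=U$. An \emph{order isomorphism} is a bijection which preserves the order in both directions.

\begin{definition}
A \emph{globally hyperbolic space} is a connected, separable, metrizable space $X$ with at least two points, together with a partial order $\le$ such that:
\begin{itemize}
\item[(G1)] the order is closed in $X\times X$, and $\up K\cap\dn K$ is compact for every compact $K$;
\item[(G2)] if $x<y$, then $x<z<y$ for some $z$;
\item[(G3)] every neighbourhood of a point $x$ contains points $a,b$ with $a\ll x\ll b$, where $\ll$ denotes the interior of the relation $\le$ in $X\times X$.
\end{itemize}
\end{definition}

Every globally hyperbolic spacetime is an example, and there $\ll$ is the chronological relation. So is $\mathbb R^n$, ordered by a closed convex pointed cone with non-empty interior. So is $Z\times\mathbb R$ for any proper geodesic space $(Z,\varrho)$, with $(z,s)\le(z',t)$ if $\varrho(z,z')\le t-s$. For a related order-theoretic treatment of global hyperbolicity see \cite{MP}. Note that the axioms are invariant under reversing the order.

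Let $X$ be a globally hyperbolic space, and fix a compatible metric $d$. Since $X$ has no isolated point, $a\ll x$ implies $a<x$. We call the non-empty sets $[a,b]\subseteq X$ \emph{diamonds}. They are compact, and by (G1) they shrink to $x$ as $a,b\to x$. Hence the diamonds with $a\ll x\ll b$ form a neighbourhood base at $x$. Diamonds are also connected. Indeed, a maximal chain in $[a,b]$ contains $a$, is compact, carries its order topology, and has no gaps by (G2), so it is connected. Thus $X$ is locally compact, locally connected and Polish.

We write $\PP(X)$, $\Pc(X)$ and $\FF(X)$ for the sets of all, of the compactly supported, and of the finitely supported Borel probability measures. Limits of measures are weak limits. The total mass of $\kappa$ is $|\kappa|$, and $\kappa'$ is a \emph{part} of $\kappa$ if $\kappa'$ and $\kappa-\kappa'$ are non-negative measures. A coupling is \emph{monotone} if it is concentrated on $\{(x,y):x\le y\}$. The mass that it \emph{moves} is the mass on $\{(x,y):x<y\}$. For finite measures of equal mass, $\mu\le\nu$ means that they have a monotone coupling.

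We use Strassen's theorem \cite{Strassen,KKO}: for a closed order on a Polish space, $\mu\le\nu$ holds if and only if $\mu(U)\le\nu(U)$ for all Borel upper sets $U$. The relation is a partial order on $\PP(X)$, and it is preserved under weak limits. If $\mu,\nu\in\Pc(X)$, then by (G1) all members of the order interval $[\mu,\nu]$ are supported in one compact set. In particular, this interval is a compact subset of $\Pc(X)$. We will often use the following remark: if $U$ is a Borel upper set with $\mu(U)=\nu(U)$, then a monotone coupling of $\mu$ and $\nu$ moves no mass from $X\setminus U$ into $U$.

\begin{proposition}\label{p:local}
Let $\mu\le\nu$ in $\PP(X)$, and let $D$ be a diamond.
\begin{itemize}
\item[(a)] If $\mu$ and $\nu$ agree outside $D$, then their monotone couplings move mass only from $D$ to $D$. Consequently, every $\xi\in[\mu,\nu]$ agrees with $\mu$ outside $D$.
\item[(b)] If a monotone coupling of $\mu$ and $\nu$ moves positive mass starting in the interior of $D$, then there is a $\gamma$ with $\mu<\gamma\le\nu$ which agrees with $\mu$ outside $D$.
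\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $D=[a,b]$, and let $Q\subseteq X$ be countable and dense. Suppose that $x<y$ and $y\not\le b$. By (G3) there is a $q\in Q$ with $q\ll y$ outside the closed set $\dn x\cup\dn b$. Then $x\notin\up q$ and $y\in\up q$. Moreover, $\up q$ misses $D$, so $\mu(\up q)=\nu(\up q)$. By the remark above, such pairs $(x,y)$ form a null set. Dually, so do the pairs $x<y$ with $a\not\le x$. This proves the first claim, and the second follows by gluing couplings along $\xi$. The same argument without $b$ shows that a monotone coupling of a measure with itself moves no mass.

(b) Choose $r>0$ so that the following event has positive probability under the coupling: $x<y$, and the closed $r$-ball about $x$ lies in $D$. As $[x,y]$ is connected, it contains a point $z$ with $d(x,z)=\min\{r,d(x,y)\}$. The triples $(x,y,z)$ with this property form a closed set with compact sections. So $z$ can be chosen as a Borel function of $(x,y)$ \cite[Theorem 28.8]{Kechris}. Let $\gamma$ be the law of the point which equals $z$ on our event and $x$ otherwise. Then $\mu\le\gamma\le\nu$, and $\gamma$ agrees with $\mu$ outside $D$. Finally $\gamma\ne\mu$, since positive mass has been moved.
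\end{proof}

From now on $\PP$ stands for either $\Pc(X)$ or $\PP(X)$. The next notions refer only to the order of $\PP$, so order isomorphisms preserve them.

\begin{definition}
Fix $\mu\in\PP$. A \emph{move} at $\mu$ is an $\alpha\in\PP$ with $\alpha>\mu$, and a \emph{submove} of $\alpha$ is a move $\gamma\le\alpha$. Two moves \emph{overlap} if they have a common submove. A move $\alpha'$ is \emph{subordinate} to $\alpha$ if every submove of $\alpha'$ overlaps $\alpha$. The moves $\alpha$ and $\beta$ are \emph{independent} if, for some $\omega\in\PP$, there is an order isomorphism
\[
J:[\mu,\alpha]\times[\mu,\beta]\to[\mu,\omega]\qquad\text{with}\quad J(\xi,\mu)=\xi,\quad J(\mu,\eta)=\eta .
\]
Finally, $\alpha$ \emph{spares} $\beta$ if every move subordinate to $\alpha$ is independent of $\beta$.
\end{definition}

Observe that $J(\xi,\eta)$ is the least upper bound of $\xi$ and $\eta$ in $[\mu,\omega]$, and that every submove of $\omega$ overlaps $\alpha$ or $\beta$. Independent moves do not overlap, and their submoves are again independent.

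We say that a move \emph{takes place in} $D$ if it agrees with $\mu$ outside $D$. By Proposition \ref{p:local}(a), moves which take place in disjoint diamonds do not overlap. If $\mu\in\FF(X)$, a \emph{source} of a move $\alpha$ is an atom of $\mu$ from which some monotone coupling of $\mu$ and $\alpha$ moves positive mass. Every move has a source, and by gluing, a source of a submove of $\alpha$ is a source of $\alpha$.

\begin{proposition}\label{p:spare}
Let $\alpha$ and $\beta$ be moves at $\mu\in\PP$.
\begin{itemize}
\item[(a)] If they take place in diamonds $D$ and $E$ with $\up D\cap E=\emptyset$, then $\alpha$ spares $\beta$.
\item[(b)] If $\mu\in\FF(X)$ and they have a common source, then $\alpha$ does not spare $\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\alpha'$ be subordinate to $\alpha$. A monotone coupling of $\mu$ and $\alpha'$ moves no mass starting outside $D$. Otherwise Proposition \ref{p:local}(b) would give a submove of $\alpha'$ in a diamond disjoint from $D$, and this submove would not overlap $\alpha$. Hence $\alpha'$ agrees with $\mu$ outside the closed upper set $U=\up D$, while $\beta$ agrees with $\mu$ on $U$.

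Put $\omega=\alpha'|_U+\beta|_{X\setminus U}$. All members of $[\mu,\omega]$ give the same mass to $U$. So two of them satisfy $\xi\le\eta$ exactly when their restrictions to $U$ and to $X\setminus U$ do. Therefore $J(\xi,\eta)=\xi|_U+\eta|_{X\setminus U}$ shows that $\alpha'$ and $\beta$ are independent.

(b) Let $x$ be a common source, let $m=\mu(\{x\})$, and let $D$ be a diamond neighbourhood of $x$ containing no other atom of $\mu$. For a measure $\kappa$ on the upper set $\up x\setminus\{x\}$ with $|\kappa|\le m$, write
\[
\mu[\kappa]=\mu-|\kappa|\delta_x+\kappa .
\]
Write $\kappa\preceq\kappa'$ if $\kappa(V)\le\kappa'(V)$ for all Borel upper sets $V$. By Strassen's theorem this is equivalent to $\mu[\kappa]\le\mu[\kappa']$. Applying the theorem to $(m-|\kappa|)\delta_x+\kappa$ and $(m-|\kappa'|)\delta_x+\kappa'$, we see that it is also equivalent to $\kappa\le\kappa''$ for some part $\kappa''$ of $\kappa'$. By Proposition \ref{p:local}(a), the moves taking place in $D$ are the measures $\mu[\kappa]$ with $\kappa\neq0$ concentrated on $D$.

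By Proposition \ref{p:local}(b), $\alpha$ and $\beta$ have submoves $\mu[\kappa_0]$ and $\mu[\lambda]$ which take place in $D$. Put $c=|\kappa_0|/m$ and $\kappa=\kappa_0/c$, so that $\mu[\kappa]$ uses up the whole atom. This move is subordinate to $\alpha$: any submove $\mu[\kappa']$ of it shares the submove $\mu[c\kappa']$ with $\alpha$. It is therefore enough to show that $\mu[\kappa]$ and $\mu[\lambda]$ are not independent.

Suppose that they are, with top element $\omega$. Every submove of $\omega$ overlaps a move taking place in $D$. By Proposition \ref{p:local}(b), $x$ is then the only source of $\omega$, so $\omega=\mu[\theta]$ for some $\theta$. Since $\kappa\preceq\theta$ and $|\kappa|=m$, we have $\kappa\le\theta$. Since $\lambda\preceq\theta$, there is a part $\theta_1$ of $\theta$ with $\lambda\le\theta_1$. Let $\kappa_1$ be the part of $\kappa$ which a monotone coupling of $\kappa$ and $\theta$ sends to $\theta_1$. Thus
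\[
\kappa_1\le\theta_1,\qquad\lambda\le\theta_1,\qquad|\kappa_1|=|\lambda|=|\theta_1| .
\]
The moves $\mu[\kappa_1/2]$ and $\mu[\lambda/2]$ have two upper bounds in $[\mu,\omega]$, namely
\[
\mu[\theta_1/2]\qquad\text{and}\qquad\mu[(\kappa_1+\lambda)/2].
\]
Their least upper bound lies below the second one, so it has the form $\mu[\iota]$. It also lies below the first one, so $|\iota|\le|\lambda|/2$. Hence $\kappa_1/2\le\iota$ and $\lambda/2\le\iota$, with equal masses.

On the other hand, $\iota\preceq(\kappa_1+\lambda)/2$ gives a decomposition $\iota=\iota_1+\iota_2$ with $\iota_1\preceq\kappa_1/2$ and $\iota_2\preceq\lambda/2$. If $\iota_1\ne0$, let $\lambda_1$ be the part of $\lambda/2$ which a monotone coupling sends to $\iota_1$. Then $0\ne\lambda_1\preceq\kappa_1/2$, so $\mu[\lambda_1]$ is a common submove of $\mu[\kappa]$ and $\mu[\lambda]$. The case $\iota_2\ne0$ is symmetric. This contradicts independence.
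\end{proof}

\begin{corollary}\label{c:count}
The support of $\mu\in\PP$ has at least $k$ points if and only if there are moves $\alpha_1,\dots,\alpha_k$ at $\mu$ such that $\alpha_i$ spares $\alpha_j$ whenever $i<j$.
\end{corollary}

\begin{proof}
List $k$ points of the support so that $x_i\not\le x_j$ for $i<j$. As the order is closed, there are diamonds $D_i=[a_i,b_i]$ with $a_i\ll x_i\ll b_i$ and $\up D_i\cap D_j=\emptyset$ for $i<j$. Obtain $\alpha_i$ by sending the mass of a small neighbourhood of $x_i$ to $b_i$, and apply Proposition \ref{p:spare}(a). Conversely, if the support has fewer than $k$ points, then two of any $k$ moves have a common source, and Proposition \ref{p:spare}(b) applies.
\end{proof}

The last preliminary result will serve for graphs as well. Graphs are simple and connected, and have at least two vertices. In a graph, components are meant in the graph sense, and $\partial C$ is the set of vertices outside $C$ which have a neighbour in $C$.

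A \emph{line} is either a totally ordered globally hyperbolic space, which is then a copy of $\mathbb R$, or a graph which is a finite or infinite path. We fix a linear order along it and write $F_\mu$ for the distribution function of $\mu$. For an increasing homeomorphism $h$ of $[0,1]$, the \emph{distortion} $D_h$ is defined by $F_{D_h\mu}=h\circ F_\mu$.

\begin{proposition}\label{p:weights}
Let $X$ be a globally hyperbolic space or a graph. Let $\Phi:\FF(X)\to\FF(X)$ fix the Dirac measures and have the following \emph{sliding property}. Whenever $\rho$ is a finitely supported measure of mass $1-m\in(0,1)$ and $C$ is a component of $X\setminus\supp\rho$, there are a measure $R$ with $\supp R=\supp\rho$ and a number $m'>0$ such that
\begin{equation}\label{e:slide}
\Phi(\rho+m\delta_z)=R+m'\delta_z\qquad\text{for all }z\in C\cup\partial C .
\end{equation}
If $X$ is not a line, then $\Phi$ is the identity. If $X$ is a line, then there is a function $h$ such that $F_{\Phi\mu}=h\circ F_\mu$ for all $\mu\in\FF(X)$.
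\end{proposition}

\begin{proof}
By \eqref{e:slide}, $\Phi$ preserves supports. For $x\ne y$ and $0<t<1$, let $h_{xy}(t)\in(0,1)$ be the mass of $\Phi(t\delta_x+(1-t)\delta_y)$ at $x$. Then $h_{xy}(t)+h_{yx}(1-t)=1$.

Let $u,v,w$ be distinct, and say that $w$ \emph{separates} $u$ and $v$ if they lie in different components of $X\setminus\{w\}$. If it does not, then $h_{wu}=h_{wv}$ by \eqref{e:slide}. The component of $u$ in $X\setminus\{v,w\}$ has a non-empty boundary contained in $\{v,w\}$, and this boundary contains $v$ exactly when $w$ does not separate $u$ and $v$. It follows that among three points, at most one separates the other two.

Assume that $X$ is not a line. We claim that there are three points $x,y,z$ none of which separates the other two. In a graph, take three neighbours of one vertex, or three vertices of a cycle. In a globally hyperbolic space, there are incomparable points $x,y$ with a common lower or upper bound. Otherwise comparability would be an equivalence relation with open classes, and $X$ would be totally ordered. Say $w\le x,y$, and take $z<w$. The connected sets $[z,x]$, $[z,y]$ and $[w,x]\cup[w,y]$ avoid $y$, $x$ and $z$, respectively. This proves the claim.

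Put $g_x=h_{xy}=h_{xz}$, and define $g_y$ and $g_z$ similarly. From $g_y(t)=1-g_x(1-t)=g_z(t)$ and its permutations, these three functions are one function $g$, and $g(t)+g(1-t)=1$. Let $\mu=r\delta_x+s\delta_y+t\delta_z$ have three atoms. Sliding $y$ into $z$ by \eqref{e:slide} shows that $\Phi\mu$ has mass $g(r)$ at $x$. The same holds at the other two points, so $g(r)+g(s)+g(t)=1$. Thus
\[
g(r)+g(s)=g(r+s)\qquad(r,s>0,\ r+s<1).
\]
Being positive and additive, $g$ is linear, and so it is the identity.

In any triple, two of the points do not separate the remaining pair. Hence if $h_{uv}$ is the identity for one pair in a triple, it is the identity for all three pairs. Any pair can be reached from $\{x,y\}$ by changing one point at a time, so $\Phi$ fixes all measures with two atoms.

Now let $\mu$ have $k\ge3$ atoms, and suppose that measures with $k-1$ atoms are fixed. Let $u$ be any atom, and write $\mu=\rho+m\delta_u$ with $u\notin\supp\rho$. Slide $u$ to a boundary point $v$ of its component in $X\setminus\supp\rho$. We get $R+m'\delta_v=\rho+m\delta_v$, and hence
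\[
\Phi\mu-\mu=(m'-m)(\delta_u-\delta_v).
\]
If this signed measure were non-zero, its two-point support would contain every atom $u$ of $\mu$. That is impossible, so $\Phi\mu=\mu$.

Finally, let $X$ be a line. Then $h_{xy}$ is the same function $h$ whenever $x$ precedes $y$. Put $h(0)=0$ and $h(1)=1$. Let $\mu$ have $k\ge3$ atoms $x_1,\dots,x_k$, listed along the line. Sliding $x_1$ into $x_2$ changes neither $F_\mu$ nor $F_{\Phi\mu}$ at $x_2,\dots,x_k$. Sliding $x_k$ into $x_{k-1}$ changes neither of them at $x_1$. So $F_{\Phi\mu}=h\circ F_\mu$ follows by induction on $k$.
\end{proof}

\section{The main result}

We say that $X$ has \emph{bounded zigzags} if, for some $N$, any two points can be joined by at most $N$ steps between comparable points. This holds when any two points have a common upper bound, as in Minkowski space and in the cone orders of $\mathbb R^n$.

\begin{theorem}\label{t:main}
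Let $X$ and $Y$ be globally hyperbolic spaces, and let $\Phi:\Pc(X)\to\Pc(Y)$ be an order isomorphism. Then there is an order isomorphism $f:X\to Y$, which is also a homeomorphism, such that
\begin{itemize}
\item[(i)] $\Phi=f_\#$ if $X$ is not totally ordered;
\item[(ii)] $\Phi=f_\#\circ D_h$ for an increasing homeomorphism $h$ of $[0,1]$ if $X$ is totally ordered.
\end{itemize}
If $X$ has bounded zigzags, the same holds for order isomorphisms $\Phi:\PP(X)\to\PP(Y)$.
\end{theorem}

Conversely, all maps in (i) and (ii) are clearly order isomorphisms.

\begin{proof}
We treat both versions together.

\medskip
\noindent\underline{Step 1.} By Corollary \ref{c:count}, $\Phi$ maps the measures with a $k$-point support onto the measures with a $k$-point support. In particular, $\Phi\delta_x=\delta_{f(x)}$ for an order isomorphism $f:X\to Y$.

Let $\rho$ be finitely supported, possibly zero, with mass $1-m<1$. Write $\mu_z=\rho+m\delta_z$ and $\nu_z=\Phi\mu_z$. We claim that
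\begin{equation}\label{e:cont}
z\mapsto\nu_z\quad\text{is continuous on }X .
\end{equation}
Let $z_n\to z$ and $a\ll z\ll b$. For large $n$, the measure $\nu_{z_n}$ lies in the compact interval $[\nu_a,\nu_b]$. Every limit point $\nu$ of the sequence therefore satisfies $\mu_a\le\Phi^{-1}\nu\le\mu_b$. Letting $a,b\to z$ gives $\Phi^{-1}\nu=\mu_z$, which proves \eqref{e:cont}.

Taking $\rho=0$, and arguing in the same way for $\Phi^{-1}$, we see that $f$ is a homeomorphism. After composing with $f^{-1}_\#$, we may assume that $Y=X$ and that $\Phi$ fixes all Dirac measures.

\medskip
\noindent\underline{Step 2.} We prove the sliding property. Let $\mu\in\FF(X)$. For two moves $\alpha,\beta$ at $\mu$, the following are equivalent:
\begin{itemize}
\item each of them has exactly one source, and it is the same atom;
\item no submove of one of them spares a submove of the other.
\end{itemize}
The first statement implies the second by Proposition \ref{p:spare}(b). If the first fails, then $\alpha$ and $\beta$ have distinct sources $x$ and $y$, and we may assume that $x\not\le y$. Proposition \ref{p:local}(b) gives submoves in arbitrarily small diamonds about $x$ and $y$, and Proposition \ref{p:spare}(a) applies to them.

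Every atom is the only source of some move. So there is a bijection $\sigma_\mu^+:\supp\mu\to\supp\Phi\mu$ such that $x$ is the only source of $\alpha$ exactly when $\sigma_\mu^+(x)$ is the only source of $\Phi\alpha$. Reversing the order, we get a second bijection $\sigma_\mu^-$. It plays the same role for the measures below $\mu$ and the atoms of $\mu$ which receive mass from them.

Call a pair $\mu<\mu'$ in $\FF(X)$ \emph{elementary, from $u$ to $v$,} if all of its monotone couplings move mass only from $u$ to $v$. In that case $u<v$ and $\mu'-\mu=t(\delta_v-\delta_u)$ for some $t>0$. By the above, the image of such a pair is elementary, from $\sigma^+_\mu(u)$ to $\sigma^-_{\mu'}(v)$.

Now use the notation of Step 1. Let $x\notin\supp\rho$, and let $a<x<b$ be such that $[a,b]$ misses $\supp\rho$. By Proposition \ref{p:local}(a), all three pairs taken from $\mu_a<\mu_x<\mu_b$ are elementary. Hence so are their images, and
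\begin{equation}\label{e:dipoles}
\nu_b-\nu_x=t(\delta_v-\delta_u),\qquad\nu_x-\nu_a=t'(\delta_{v'}-\delta_{u'}),
\end{equation}
where $u=\sigma^+_{\mu_x}(x)<v$ and $u'<v'=\sigma^-_{\mu_x}(x)$. If $u\neq v'$, then $\nu_b-\nu_a$ is negative at $u$ and positive at $v'$. The pair $\nu_a<\nu_b$ is then elementary from $u$ to $v'$, so $u<v'$. In either case $u\le v'$.

Thus $\sigma_\mu^+(x)\le\sigma_\mu^-(x)$ for every $\mu\in\FF(X)$ and every atom $x$ of $\mu$. A permutation of a finite partially ordered set which sends each point to a greater or equal one is the identity. Therefore $\sigma_\mu^+=\sigma_\mu^-$, and we denote this map by $\sigma_\mu$.

In \eqref{e:dipoles} we now have $u'<v'=u<v$. Since $\nu_b-\nu_a$ has a two-point support, $t=t'$. We claim that $\nu_a(\{u\})=0$. If not, then for small $\varepsilon>0$ we could transport $\nu_a$ to $\nu_b$ by moving mass $\varepsilon$ from $u$ to $v$, mass $\varepsilon$ from $u'$ to $u$, and mass $t-\varepsilon$ from $u'$ to $v$. This is impossible for an elementary pair. Consequently, for a measure $R$ with $R(\{u\})=0$,
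\[
\nu_a=R+t\delta_{u'},\qquad\nu_x=R+t\delta_u,\qquad\nu_b=R+t\delta_v .
\]
These measures have equally many atoms, so $u',v\notin\supp R$. Moreover, $u'=\sigma_{\mu_a}(a)$ and $v=\sigma_{\mu_b}(b)$.

For $z\notin\supp\rho$, let $R_z$ be the measure $\nu_z$ with its atom at $\sigma_{\mu_z}(z)$ removed. We have just shown that $R_x=R_a$ whenever $a<x<b$ and $[a,b]$ misses $\supp\rho$. By (G3), $R_z$ is locally constant in $z$. So it has a constant value $R$ on each component $C$ of $X\setminus\supp\rho$.

We show by induction on the number $k$ of atoms that $\Phi$ preserves supports. The case $k=1$ is known. Let $\rho$ have $k-1\ge1$ atoms, and choose $y\in\partial C\subseteq\supp\rho$. By \eqref{e:cont}, $R$ is a part of $\nu_y$, whose support is $\supp\rho$ by the inductive hypothesis. As $R$ has $k-1$ atoms, $\supp R=\supp\rho$. In other words, if $\mu$ has $k$ atoms, then $\supp\Phi\mu$ contains $\supp\mu\setminus\{x\}$ for each atom $x$. Hence $\supp\Phi\mu=\supp\mu$, and $\sigma_\mu$ is the identity. This proves \eqref{e:slide} for $z\in C$, and \eqref{e:cont} extends it to $\partial C$.

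\medskip
\noindent\underline{Step 3.} If $X$ is not totally ordered, then $\Phi$ fixes $\FF(X)$ pointwise by Proposition \ref{p:weights}. If $X$ is totally ordered, the same proposition provides a function $h$. For $x<y$, the map $\Phi$ is an order automorphism of the chain of measures supported in $\{x,y\}$. So $h$ is an increasing bijection of $[0,1]$. Replacing $\Phi$ by $\Phi\circ D_h^{-1}$, we may again assume that $\FF(X)$ is fixed pointwise.

\medskip
\noindent\underline{Step 4.} Suppose that $\Phi\mu_j=\mu_j\le\mu$ and $\mu_j\to\mu$. Then $\mu_j\le\Phi\mu$ and $\mu_j\le\Phi^{-1}\mu$. In the limit, $\mu\le\Phi\mu$ and $\mu\le\Phi^{-1}\mu$, so $\Phi\mu=\mu$. The same holds for approximation from above.

If $\mu\in\Pc(X)$, cover its support by finitely many small diamonds, and send each point to the bottom of the first diamond containing it. This approximates $\mu$ from below by members of $\FF(X)$. Hence $\Phi\mu=\mu$, and the first version of the theorem is proved.

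For the second version, fix $o\in X$. Put $Z_0=\{o\}$, and let $Z_{n+1}$ be $\up Z_n$ for even $n$ and $\dn Z_n$ for odd $n$. These sets are $\sigma$-compact, and $Z_n=X$ for some $n$ because zigzags are bounded. We show by induction that $\Phi$ fixes every measure concentrated on the union of $Z_n$ and a compact set. This is known for $n=0$.

Let $\mu$ be concentrated on $Z_{n+1}\cup K$, where, say, $Z_{n+1}=\up Z_n$. Applying \cite[Theorem 28.8]{Kechris} to the compact pieces of $Z_n$, we get a Borel map $r:Z_{n+1}\to Z_n$ with $r(x)\le x$. Let $K_j\supseteq K$ be compact sets increasing to $X$. The measures
\[
\mu_j=\mu|_{K_j}+r_\#\big(\mu|_{X\setminus K_j}\big)
\]
are fixed by the inductive hypothesis, lie below $\mu$, and converge to $\mu$. Hence $\mu$ is fixed.
\end{proof}

We turn to graphs. Following \cite{KT}, call two probability measures on a graph \emph{neighbours} if $\nu-\mu=t(\delta_y-\delta_x)$ for some $t>0$ and some edge $xy$. In contrast to \cite{KT}, we do not keep track of $t$. For neighbours, let $\langle\mu,\nu\rangle$ be the segment $\{(1-s)\mu+s\nu:0\le s\le1\}$. A bijection $\Phi$ \emph{preserves segments} if it preserves the neighbouring relation in both directions and maps each $\langle\mu,\nu\rangle$ onto $\langle\Phi\mu,\Phi\nu\rangle$.

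\begin{theorem}\label{t:graph}
Let $X$ and $Y$ be graphs, and let the bijection $\Phi:\FF(X)\to\FF(Y)$ preserve segments. Then there is a graph isomorphism $f:X\to Y$ such that $\Phi=f_\#$ if $X$ is not a path, and $\Phi=f_\#\circ D_h$ for some distortion $D_h$ if $X$ is a path.
\end{theorem}

\begin{proof}
\underline{Step 1.} For an atom $x$ of $\mu$ and an edge $xy$, call
\[
\{\mu+t(\delta_y-\delta_x):0<t\le\mu(\{x\})\}
\]
a \emph{ray} from $\mu$ with \emph{source} $x$. Its \emph{end} is the measure with $t=\mu(\{x\})$. Two neighbours of $\mu$ lie on the same ray exactly when one of them lies on the segment from $\mu$ to the other. So $\Phi$ preserves rays and their ends. Two rays from $\mu$ are \emph{opposite} if their ends are neighbours and the segment between the ends contains $\mu$. This means that they use one edge in its two directions, so their sources differ.

Let $r,r'$ be distinct rays from $\mu$ which are not opposite, with ends $\nu,\nu'$. We claim that their sources differ if and only if $\nu$ and $\nu'$ have a common neighbour $\omega$ with the following two properties: $\langle\nu,\omega\rangle$ contains neither $\mu$ nor $\nu'$, and every member of $r'$ has a neighbour in $\langle\nu,\omega\rangle$.

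If the sources differ, then $\omega=\nu+\nu'-\mu$ works. Suppose that the rays go from $x$ to $y$ and from $x$ to $y'$, and that such an $\omega$ exists. Put $m=\mu(\{x\})$ and $\beta_t=\mu+t(\delta_{y'}-\delta_x)$ for $0<t<m$. The difference
\[
\nu-\beta_t=m\delta_y-(m-t)\delta_x-t\delta_{y'}
\]
has a three-point support. Since $\beta_t$ has a neighbour in $\langle\nu,\omega\rangle$, the edge carrying $\omega-\nu$ lies within $\{x,y,y'\}$. There are three cases.
\begin{itemize}
\item The edge is $xy$. The neighbour of $\beta_t$ is $\nu+s(\delta_x-\delta_y)$ with $s\in\{m-t,m\}$. Letting $t\to0$ gives $\mu\in\langle\nu,\omega\rangle$.
\item The edge is $yy'$. The neighbour is $\nu+s(\delta_{y'}-\delta_y)$ with $s\in\{t,m\}$. Letting $t\to m$ gives $\nu'\in\langle\nu,\omega\rangle$.
\item The edge is $xy'$. As $\nu(\{x\})=0$, we have $\omega=\nu+s(\delta_x-\delta_{y'})$ with $s>0$. Then $\omega-\nu'$ has a three-point support.
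\end{itemize}
Each case is a contradiction, which proves the claim.

Hence there is a bijection $\sigma_\mu:\supp\mu\to\supp\Phi\mu$ which sends the source of each ray to the source of its image. In particular, $\Phi$ preserves the number of atoms and induces a graph isomorphism $f$. As before, we may assume that $f$ is the identity.

\medskip
\noindent\underline{Step 2.} Define $\mu_z$, $\nu_z$ and $R_z$ as in the previous proof. Let $x\notin\supp\rho$, and let $xy$ be an edge. Then $\mu_y$ is the end of a ray from $\mu_x$ with source $x$. So
\[
\nu_y=R_x+m'\delta_v
\]
for some vertex $v$, where $m'=1-|R_x|$. If $y\notin\supp\rho$, then $v\notin\supp R_x$ by counting atoms. The ray from $\mu_y$ through $\mu_x$ has source $y$, and its image has source $v$. Therefore $R_y=R_x$, and $R_z$ has a constant value $R$ on each component $C$ of $X\setminus\supp\rho$.

For $y\in\partial C$, the displayed formula shows that $R$ is a part of $\nu_y$. The induction in the previous proof now shows that $\Phi$ preserves supports and that every $\sigma_\mu$ is the identity. Finally, let $x\in C$ be adjacent to $y\in\partial C$. The ray opposite to the ray from $\mu_x$ through $\mu_y$ has source $y$, and its image has source $v$. Thus $v=y$, and the sliding property holds.

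\medskip
\noindent\underline{Step 3.} Apply Proposition \ref{p:weights}. If $X$ is a path and $xy$ is an edge, then $\Phi$ maps $\langle\delta_x,\delta_y\rangle$ onto itself, fixing the endpoints and preserving subsegments. So $h$ is an increasing bijection of $[0,1]$.
\end{proof}

\section{Wasserstein spaces over spacetimes and graphs}

In Lorentzian optimal transport one often works with absolutely continuous measures only. Theorem \ref{t:main} survives this restriction. Call $\mathcal A\subseteq\Pc(X)$ \emph{dense} if, for every $\mu\in\Pc(X)$ and $\varepsilon>0$, some member of $\mathcal A$ has a coupling with $\mu$ which displaces points by less than $\varepsilon$. Examples are $\Pc(X)$ and $\FF(X)$. On a manifold, the compactly supported measures which are absolutely continuous, or which have a smooth density, also form dense families.

\begin{proposition}\label{p:dense}
Let $X,Y$ be globally hyperbolic spaces. Every order isomorphism $\Phi:\mathcal A\to\mathcal B$ between dense families extends to an order isomorphism $\Pc(X)\to\Pc(Y)$.
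\end{proposition}

\begin{proof}
Write $\alpha\lll\mu$ if some coupling of $\alpha$ and $\mu$ is concentrated on a compact subset of $\ll$. This relation is stable under small displacements of either measure. Given $\mu$, cover its support by finitely many small compact sets $K_i$, each having a nearby point $a_i$ with $a_i\ll x$ for all $x\in K_i$. Send the mass to the points $a_i$, and perturb the result into $\mathcal A$. We obtain measures $\alpha\in\mathcal A$ with $\alpha\lll\mu$ at arbitrarily small displacement from $\mu$. By stability, we can choose such measures $\alpha_1\le\alpha_2\le\cdots$ converging to $\mu$. Dually, $\mu$ is a limit of measures $\beta\in\mathcal A$ with $\mu\lll\beta$.

Put $U(\mu)=\{\beta\in\mathcal A:\beta\ge\mu\}$, and use the same notation in $Y$. As the order is closed, $\mu\le\nu$ holds if and only if $U(\nu)\subseteq U(\mu)$. Moreover, $U(\mu)$ is the set of upper bounds of $(\alpha_n)$ in $\mathcal A$. The sequence $(\Phi\alpha_n)$ is increasing and bounded above. So it has a limit point $\mu'\in\Pc(Y)$, and $U(\mu')=\Phi(U(\mu))$. This equality determines $\mu'$. The map $\mu\mapsto\mu'$ is order preserving and extends $\Phi$, and the same construction for $\Phi^{-1}$ gives its inverse.
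\end{proof}

Let $M$ be a globally hyperbolic spacetime. Its time separation $\tau$ is continuous, and it is positive exactly on the pairs $x\ll y$. For $0<q\le1$, the \emph{Lorentz--Wasserstein distance} is
\[
\ell_q(\mu,\nu)=\sup_\pi\Big(\int\tau^q\,d\pi\Big)^{1/q},
\]
where $\pi$ runs through the monotone, that is, causal couplings. If there is no such coupling, the value is $0$ in \cite{EM} and $-\infty$ in \cite{McCann,CM}. Either convention may be used below.

\begin{corollary}\label{c:lorentz}
Let $M$ and $N$ be globally hyperbolic spacetimes of dimension at least two. Let $\Phi:\mathcal A\to\mathcal B$ be a bijection between dense families in $\Pc(M)$ and $\Pc(N)$.
\begin{itemize}
\item[(a)] If $\Phi$ preserves the causal order in both directions, then $\Phi=f_\#$ for a homeomorphism $f:M\to N$ which does the same. If $\dim M\ge3$, then $f$ is a conformal diffeomorphism.
\item[(b)] If $\Phi$ preserves $\ell_q$, then $\Phi=f_\#$ for an isometry $f:M\to N$ preserving the time orientation.
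\end{itemize}
\end{corollary}

\begin{proof}
(a) As $M$ is not a line, Proposition \ref{p:dense} and Theorem \ref{t:main} provide $f$. In dimension at least three, a causal isomorphism between distinguishing spacetimes is a conformal diffeomorphism \cite{HKM,Malament,Minguzzi}.

(b) For $\mu,\nu\in\mathcal A$, we have $\mu\le\nu$ if and only if
\[
\ell_q(\nu,\xi)>0\quad\Longrightarrow\quad\ell_q(\mu,\xi)>0\qquad\text{for all }\xi\in\mathcal A .
\]
One direction follows by gluing couplings, since $\tau(x,z)\ge\tau(y,z)$ for $x\le y\le z$. For the other, take $\xi\to\nu$ with $\nu\lll\xi$, and use that the order is closed. So (a) applies, and $f$ preserves $\ll$ in both directions.

For $x\ll y$, evaluate $\ell_q$ on members of $\mathcal A$ whose supports shrink to $x$ and to $y$. This gives $\tau(f(x),f(y))=\tau(x,y)$. For all other pairs both sides vanish. A surjection which preserves the time separation between strongly causal spacetimes of equal dimension is a smooth isometry \cite[Theorem 4.17]{BEE}.
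\end{proof}

Theorem \ref{t:graph} gives the discrete counterpart. Recall that the Hasse diagram of a partially ordered set has an edge $xy$ whenever $x<y$ and no point lies strictly between them. The next statement covers all connected causal sets, that is, connected partially ordered sets with finite intervals.

\begin{corollary}
Let $X$ and $Y$ be partially ordered sets with at least two points and connected Hasse diagrams, and suppose that the diagram of $X$ is not a path. Then every order isomorphism $\FF(X)\to\FF(Y)$ is the push-forward by an order isomorphism $X\to Y$.
\end{corollary}

\begin{proof}
Neighbours in the Hasse diagram are comparable. By Theorem \ref{t:graph}, it is enough to show that $\mu<\nu$ are neighbours exactly when $[\mu,\nu]$ is a chain, and that then $[\mu,\nu]=\langle\mu,\nu\rangle$.

Let $\nu-\mu=t(\delta_y-\delta_x)$, where $x<y$ is an edge. Suppose that a monotone coupling moves mass from $u$ to $v$. Then the upper sets $\up v$ and $X\setminus\dn u$ gain mass, so each contains $y$ and omits $x$. This gives $x\le u<v\le y$, that is, $(u,v)=(x,y)$. Hence $[\mu,\nu]=\langle\mu,\nu\rangle$.

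Conversely, let $[\mu,\nu]$ be a chain, and fix a monotone coupling. If it moved mass $t$ from $x$ to $y$ with $x<z<y$, then $\mu+t(\delta_z-\delta_x)$ and $\mu+\frac t2(\delta_y-\delta_x)$ would be incomparable members of $[\mu,\nu]$. So it moves mass only along edges. Two different edges would give incomparable measures by the previous paragraph. Thus $\mu$ and $\nu$ are neighbours.
\end{proof}

We remark that Theorem \ref{t:graph} also contains the rigidity of $\Wp(X)$ over a countable graph \cite[Theorem 6]{KT}. By \cite[Proposition 4]{KT}, an isometry of $\Wp(X)$ preserves segments. Step 1 of our proof applies without change in $\Wp(X)$, so the isometry maps $\FF(X)$ onto itself. A distortion is excluded, because $(1-t)\delta_x+t\delta_y$ has distance $t^{1/p}$ from $\delta_x$ for every edge $xy$. The density of $\FF(X)$ finishes the argument.

Finally, the assumption on zigzags in the last part of Theorem \ref{t:main} cannot be omitted. Consider the strip $0<t<1$ in the Minkowski plane with coordinates $(t,x)$. A causal coupling changes $x$ by less than $1$. So a measure whose support is bounded in $x$ is never comparable with one whose support is not. Translating the former measures and fixing the latter gives an order automorphism which is not a push-forward. Our argument does not show that this is the only type of failure.

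\begin{problem}
Let $X$ be a globally hyperbolic space which is not a line. Is every order automorphism of $\PP(X)$ a push-forward on each connected component of the comparability graph of $\PP(X)$?
\end{problem}

\end{document}
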